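\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\kb}{\bar k}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Serre's obstruction for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

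\begin{abstract}
A principally polarized abelian fivefold which is geometrically the intermediate Jacobian of a
cubic threefold need not be one over its field of definition. We determine the obstruction over
every field of characteristic different from $2$. It is the square class of the ratio between the
quintic term of the theta function and the Hessian of its cubic term.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\lambda)$ be a principally polarized abelian variety (ppav) over a field $k$, and suppose
that it becomes the Jacobian of a non-hyperelliptic curve over the algebraic closure $\kb$. By a
theorem of Serre \cite{s}, exactly one quadratic twist of $(A,\lambda)$ is a Jacobian over $k$.
The corresponding quadratic character is called {\it Serre's obstruction}, and Serre raised the
problem of computing it from $(A,\lambda)$. In dimension $3$ this was done by Lachaud,
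Ritzenthaler and Zykin \cite{lrz}, by means of Klein's formula for the discriminant of a plane
quartic, and in a geometric way by Beauville and Ritzenthaler \cite{br}.\\

In this paper we solve the corresponding problem for the intermediate Jacobians $JX$ of smooth
cubic threefolds $X \subset \PP^4$. Over $\CC$, Clemens and Griffiths \cite{cg} proved that $JX$
determines $X$, and Casalaina-Martin and Friedman \cite{cf} characterized the ppav's $JX$ by the
triple point of their theta divisor. The construction of $JX$ and the Torelli theorem were carried
over to non-closed fields by Achter \cite{a} and Ciurca \cite{c}. These results do not decide which
ppav's over $k$ are of the form $JX$ with $X$ defined over $k$, and we know of no earlier criterion.
Note that the twist is not visible on the tangent cone at the triple point, although over a finite
field it changes the sign of Frobenius.

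Throughout, $k$ is a field of characteristic different from $2$. Let $(A,\lambda)$ be a ppav over
$k$ which over $\kb$ is the intermediate Jacobian of a smooth cubic threefold. It has a unique theta
divisor $\Theta$ with a triple point at $0$, and $\Theta$ is defined over $k$ (Lemma \ref{l3.2}).
Choose formal coordinates $z=(z_1,\dots,z_5)$ at $0$ and a local equation $\theta$ of $\Theta$, all
defined over $k$ and odd with respect to $-1_A$. Write
$$
\theta = F + G + \cdots, \qquad \omega_i = dz_i + \sum_j a_{ij}\,dz_j + \cdots,
$$
where the $\omega_i$ are the invariant differentials, $F$, $G$ and $a_{ij}$ are forms in $z$ of
degree $3$, $5$ and $2$ respectively, and the dots stand for terms of higher order. Put
\begin{equation} \label{e1.1}
\Psi := 3G - \sum_{i,j} a_{ij}z_j\frac{\partial F}{\partial z_i}, \qquad
\Hess F := \det\Big(\frac{\partial^2F}{\partial z_i\partial z_j}\Big).
\end{equation}
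Both are quintic forms. Our main result is the following (Theorem \ref{t5.1}).

\begin{thm} \label{main}
\begin{enumerate}
\item[(a)] The cubic $X=\{F=0\} \subset \PP^4_k$ is smooth, and there is a unique $c\in k^*$ with
$$
8\Psi \equiv c\,\Hess F \pmod F.
$$
\item[(b)] The ppav $(A,\lambda)$ is the quadratic twist of $JX$ by $k(\sqrt c)$. It is the
intermediate Jacobian of a smooth cubic threefold over $k$ if and only if $c$ is a square in $k$.
\end{enumerate}
\end{thm}

For $k\subset\CC$ one can read off $c$ from the third and fifth derivatives of an odd theta function
at the origin. Together with \cite{cf} this characterizes the intermediate Jacobians of cubic
threefolds among all ppav's of dimension $5$ over $k$ (Corollary \ref{c6.1}). We also obtain an
analogue of Klein's formula, up to a universal constant (Proposition \ref{p6.2}), and show that in
characteristic different from $2$ and $3$ the triple point of $\Theta$ is not formally a cone
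(Corollary \ref{c4.3}). Our method does not cover characteristic $2$.\\

Section 2 gives an explicit form of the tangent bundle theorem for the Fano surface and relates it
to the Hessian. Section 3 collects what we need of Beauville's results on the theta divisor, whose
equation is computed up to order five in Section 4. The main theorem is deduced in Section 5, and
Section 6 translates it into theta functions.

\section{The Fano surface and the Hessian}

Let $V=k^5$ and let $F$ be a cubic form on $V$ defining a smooth threefold $X\subset\PP^4$. Denote
by $T$ the symmetric trilinear form given by the third derivatives of $F$. Then
$$
T(v,v,\cdot) = 2\,dF_v, \qquad \det T(v,\cdot,\cdot) = (\Hess F)(v).
$$
Let $S$ be the Fano scheme of lines on $X$ and $\cU\subset V\otimes\cO_S$ the tautological bundle of
rank $2$. By Altman and Kleiman \cite{ak}, $S$ is a smooth, geometrically connected, projective
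surface, and the natural map
\begin{equation} \label{e2.1}
V^* \ra H^0(S,\cU^*)
\end{equation}
is an isomorphism. Every point of $X(\kb)$ lies on a line of $X_{\kb}$, since the lines through it
are given by three equations in $\PP^3$. The tangent space of $S$ at a plane $U\subset V_{\kb}$
consists of the linear maps $f:U\ra V_{\kb}/U$ with $T(u,u,f(u))=0$ for all $u\in U$.

The tangent bundle theorem (\cite{cg}, \cite{ak}) says that $T_S\simeq\cU$. We need a formula for
this isomorphism. Let $u_1,u_2$ be a basis of $U$. For $u\in U$ the linear forms $T(u,u_i,\cdot)$
vanish on $U$. So there is a unique $Q(u)\in V_{\kb}/U$ with
\begin{equation} \label{e2.2}
\det(u_1,u_2,Q(u),\cdot,\cdot) = T(u,u_1,\cdot)\wedge T(u,u_2,\cdot).
\end{equation}
It does not depend on the basis and it is quadratic in $u$. Let $\xi_u(u')$ be the symmetric bilinear
map with $\xi_u(u)=Q(u)$.

\begin{lem} \label{l2.1}
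For all $u,u'\in U$ we have
$$
T(u,u',Q(u))=0 \quad\mbox{and}\quad T(u,Q(u),Q(u)) = (\Hess F)(u).
$$
\end{lem}

\begin{proof}
Put $\alpha_i=T(u,u_i,\cdot)$. If $\alpha_1$ and $\alpha_2$ are dependent, then $Q(u)=0$ and
$T(u,\cdot,\cdot)$ is degenerate, so all terms vanish. Otherwise choose $y_1,y_2,y_3\in V_{\kb}$
with $\alpha_i(y_j)=\delta_{ij}$ and $\det(u_1,u_2,y_1,y_2,y_3)=1$. Then $Q(u)$ is the class of
$y_3$. This gives the first equation and shows that the second does not depend on the
representative of $Q(u)$. In the chosen basis the matrix of $T(u,\cdot,\cdot)$ is
$$
\begin{pmatrix} 0 & 1_2 & 0\\ 1_2 & * & *\\ 0 & * & h\end{pmatrix}, \qquad h=T(u,y_3,y_3),
$$
and its determinant is $h$.
\end{proof}

\begin{prop} \label{p2.2}
The map $u\mapsto\xi_u$ is an isomorphism $\xi:\cU\ra T_S$ defined over $k$.
\end{prop}

\begin{proof}
Differentiating the identity $T(u,u,Q(u))=0$ in the direction $u'$ gives
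$$
2T(u,u',Q(u)) + 2T(u,u,\xi_{u'}(u)) = 0.
$$
The first term vanishes by Lemma \ref{l2.1}, so $\xi_{u'}$ is tangent to $S$. Since \eqref{e2.2} can
be applied to a local frame of $\cU$, we get a homomorphism of vector bundles of rank $2$ over $k$.

It remains to see that it is injective on every fibre. Suppose that $\xi_{u_1}=0$ for a basis
$u_1,u_2$ of $U$, and put $q_{ij}=T(u_i,u_j,\cdot)$. The equations
$\xi_{u_1}(u_1)=\xi_{u_1}(u_2)=0$ mean that $q_{11}\wedge q_{12}=q_{11}\wedge q_{22}=0$. As $X$ is
smooth, $q_{11}\neq0$. Hence $dF_u=r(u)q_{11}$ for a quadratic form $r$ on $U$, and a nontrivial
zero of $r$ is a singular point of $X$. This is a contradiction.
\end{proof}

The next lemma is standard except perhaps in characteristic $3$. Its proof begins with the usual
argument on the Gauss map (compare \cite{w}).

\begin{lem} \label{l2.3}
The form $\Hess F$ is not divisible by $F$.
\end{lem}

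\begin{proof}
We may assume $k=\kb$. Suppose that $\Hess F$ vanishes on the affine cone over $X$. On a dense open
subset of the cone there is a nowhere vanishing regular map $v\mapsto w$ with $T(v,w,\cdot)=0$.
Differentiating along a tangent vector $v'$ and evaluating at $w$ gives $T(v',w,w)=0$. So
$T(w,w,\cdot)=a\,T(v,v,\cdot)$ for some $a\in k$ depending on $v$. Since $T(v,v,\cdot)\neq0$, the
vectors $v$ and $w$ are independent. Thus $e=w+\sqrt{-a}\,v$ is nonzero, and
\begin{equation} \label{e2.3}
dF_e=0, \qquad T(v,e,\cdot)\wedge dF_v=0.
\end{equation}
If the characteristic is not $3$, then $e$ is a singular point of $X$ by Euler's relation, which is
impossible.

Suppose the characteristic is $3$. The zero set of $dF$ in $\PP^4$ does not meet $X$, so it is
finite. Hence a single vector $e$ satisfies \eqref{e2.3} for a dense set of $v$, and then for all $v$
in the cone. As $dF$ has no zero on $X$, the ratio of $T(v,e,\cdot)$ to $dF_v$ is a section of
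$\cO_X(-1)$ and therefore zero. Since $X$ spans $\PP^4$, the derivative of $F$ in the direction $e$
vanishes identically. Take $e$ as the fifth basis vector. The four quadrics
$\partial_1F,\dots,\partial_4F$ have finitely many common zeros in $\PP^4$. So they form a regular
sequence and have no linear syzygy. This contradicts $\sum_{i=1}^4z_i\partial_iF=3F=0$.
\end{proof}

\section{Beauville's description of the theta divisor}

We take for the intermediate Jacobian $JX$ the Albanese variety of $S$. It is defined over $k$, as is
the difference map
$$
\delta: S\times S\ra JX, \qquad (\ell,\ell')\mapsto \ell-\ell'.
$$
The following theorem is due to Beauville in characteristic different from $2$ (\cite{b1},
\cite{b2}), who proves it by realizing $JX$ as a Prym variety. Over $\CC$ the first part is in
\cite{cg}.

\begin{thm} \label{t3.1}
\begin{enumerate}
\item The abelian variety $JX$ has dimension $5$, and the image $\Theta_X$ of $\delta$ is a divisor
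defining a principal polarization.
\item Over $\kb$, the origin is the only singular point of $\Theta_X$, and it has multiplicity $3$.
\end{enumerate}
\end{thm}

\noindent
Since twists are the subject of this paper, we point out that $JX$ is the usual $k$-form of the
intermediate Jacobian. Indeed the universal line is defined over $k$, so for $l$ invertible in $k$
the isomorphism $V_l(JX)\simeq H^3(X_{\kb},\QQ_l(2))$ which it induces is Galois equivariant.

The differential of the Albanese map, composed with $\xi$, is a homomorphism
$\cU\ra\Lie JX\otimes\cO_S$. By \eqref{e2.1} it is the restriction of a unique linear map
\begin{equation} \label{e3.1}
\nu_F: V\ra\Lie JX .
\end{equation}
The transpose of $\nu_F$ is the pull-back of $1$-forms to $S$, which is injective by a theorem of
Igusa \cite{i1}. Both spaces have dimension $5$, so $\nu_F$ is an isomorphism. If we multiply $F$ or
the volume form in \eqref{e2.2} by a constant, then $\xi$ and $\nu_F$ are multiplied by a constant.
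Consequently, if $g\in GL_5(k)$ carries $X$ to $Y=\{F_0=0\}$, the induced isomorphism of ppav's
$g_*:JX\ra JY$ satisfies
\begin{equation} \label{e3.2}
dg_*\circ\nu_F = s\cdot\nu_{F_0}\circ g \quad\mbox{for some } s\in k^*.
\end{equation}

Let $k_s\subset\kb$ denote the separable closure of $k$.

\begin{lem} \label{l3.2}
Let $(A,\lambda)$ be a ppav over $k$ which over $\kb$ is the intermediate Jacobian of a smooth cubic
threefold. Exactly one theta divisor $\Theta$ of $(A,\lambda)_{\kb}$ is singular at $0$. It is
symmetric and defined over $k$.
\end{lem}

\begin{proof}
The theta divisors are the translates of one of them, so existence and uniqueness follow from
Theorem \ref{t3.1}. By uniqueness $\Theta$ is symmetric. The symmetric theta divisors form a torsor
under the \'etale group scheme $A[2]$, so $\Theta$ is defined over $k_s$. Again by uniqueness it is
Galois invariant.
\end{proof}

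By an {\it odd chart} of such a ppav we mean a system of formal coordinates $z$ at $0$ together with
a local equation $\theta\in k[[z]]$ of $\Theta$, all of which change sign under $-1_A$. Odd charts
exist: take the odd parts of arbitrary coordinates and of an arbitrary equation. The odd part of the
equation is again an equation, because $\Theta$ is symmetric and has odd multiplicity at $0$.

Invariant differentials also change sign under $-1_A$, so in an odd chart the expansions have the
shape given in the introduction. We write $\omega=(\omega_1,\dots,\omega_5)$ and
$P=(P_1,\dots,P_5)$ with $P_i=\sum_ja_{ij}z_j$. Then \eqref{e1.1} reads
$$
\Psi(z)=3G(z)-dF_z(P(z)).
$$

\section{The theta divisor up to order five}

Let $X=\{F=0\}$ be smooth. We call formal coordinates $z$ of $JX$ at $0$ {\it adapted} to $F$ if
$dz:\Lie JX\ra k^5$ is the inverse of $\nu_F$. We shall differentiate the identity
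$\theta\circ\delta=0$ along the diagonal, as is classical for Jacobians of curves (see \cite{f}).

\begin{thm} \label{t4.1}
Let $(z,\theta)$ be an odd chart of $JX$ with $z$ adapted to $F$. The cubic term of $\theta$ is a
nonzero multiple of $F$. If $\theta$ is scaled so that this term equals $F$, then
$$
8\Psi\equiv\Hess F \pmod F.
$$
\end{thm}

\begin{proof}
We may assume $k=\kb$. Let $v\neq0$ be a vector with $F(v)=0$ and choose a point $U$ of $S$ with
$v\in U$.\\

{\bf Step 1}: {\it An arc of lines.}

Since $S$ is smooth, there is a formal arc $\ell(t)\in S(k[[t]])$ through $U$ with tangent vector
$\xi_v$. By Proposition \ref{p2.2} its velocity is $\xi_{v(t)}$ for a unique section
$$
v(t)=v+v_1t+v_2t^2+\cdots\in V[[t]]
$$
of $\ell^*\cU$. The tangent vector of an arc in a Grassmannian sends the value of a section of $\cU$
to its derivative modulo $U$. Hence
$$
v_1\equiv\xi_v(v)=Q(v) \pmod U .
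$$
The coefficient of $t^2$ in the identity $F(v(t))=0$ is $dF_v(v_2)+\frac12T(v,v_1,v_1)$. So Lemma
\ref{l2.1} gives
\begin{equation} \label{e4.1}
2\,dF_v(v_2)=-(\Hess F)(v).
\end{equation}

{\bf Step 2}: {\it An arc in the theta divisor.}

Put $\gamma(t)=\delta(\ell(t),\ell(-t))$. As $z$ is adapted, the definition of $\nu_F$ gives
$$
\gamma^*\omega=\big(v(t)+v(-t)\big)dt=(2v+2v_2t^2+\cdots)\,dt .
$$
We have $\gamma(-t)=-\gamma(t)$ and the coordinates are odd. Therefore
$$
z(\gamma(t))=2vt+wt^3+O(t^5)
$$
for some $w\in V$. Substitute this into the expansion of $\omega$ and compare the coefficients of
$t^2dt$. We obtain
\begin{equation} \label{e4.2}
3w+8P(v)=2v_2 .
\end{equation}

{\bf Step 3}: {\it The equation $\theta(\gamma(t))=0$.}

This equation holds because $\delta$ factors through $\Theta_X$. Its coefficient of $t^3$ shows that
the cubic term of $\theta$ vanishes at $v$. Since $v$ is an arbitrary zero of the irreducible form
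$F$, this term is a multiple of $F$, and it is nonzero by Theorem \ref{t3.1}. Let now
$\theta=F+G+\cdots$. The coefficient of $t^5$ gives $4\,dF_v(w)+32\,G(v)=0$, that is,
$dF_v(w)=-8G(v)$. Applying $dF_v$ to \eqref{e4.2} and using \eqref{e4.1}, we get
$$
-24\,G(v)+8\,dF_v(P(v))=-(\Hess F)(v).
$$
Thus $8\Psi-\Hess F$ vanishes on $X$, which proves the theorem.
\end{proof}

For the descent in the next section we need to know that automorphisms are determined by their
differentials. Only positive characteristic requires an argument.

\begin{prop} \label{p4.2}
An automorphism $\varphi$ of the ppav $J=JX_{\kb}$ with $d\varphi=\id$ on $\Lie J$ is the identity.
\end{prop}

\begin{proof}
The order of $\varphi$ is finite. An automorphism whose order is invertible in $k$ acts linearly in
suitable formal coordinates at $0$. So it suffices to exclude the case in which $k$ has
characteristic $p\geq3$ and $\varphi$ has order $p$.

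Put $\psi=\varphi-1$, $B=\psi(J)$, $B'=(\ker\psi)^0_{\rm red}$ and $b=\dim B>0$. On $B$ the
automorphism $\varphi$ is a root of the $p$-th cyclotomic polynomial, so $\psi|_B$ has degree
$p^{2b/(p-1)}$. It factors into isogenies
$$
B\ra J/B'\ra B .
$$
The second one has zero differential, because $d\psi=0$ and $J\ra J/B'$ is smooth. Its kernel
therefore contains that of Frobenius, which has order $p^b$. It follows that $p=3$, that the two
kernels coincide, and that $B\ra J/B'$ is an isomorphism. So $J=B\times B'$. The homomorphism
$B'\ra\widehat B$ given by the polarization is killed by the isogeny dual to $\psi|_B$ and hence is
zero. As $\Theta_X$ is irreducible, we conclude that $B=J$.

Now $\psi=u\circ\Fr$ with an isomorphism $u$, and $\psi^2=-3\varphi$. Since $3=\Ver\circ\Fr$, the
Verschiebung is $\Ver=-\varphi^{-1}\psi u$ and has zero differential. This means that the Cartier
operator kills the invariant differentials, so they are formally exact. In an adapted odd chart we
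can then write $\sum_ja_{ij}dz_j=dq_i$ with cubic forms $q_i$, and $P_i=3q_i=0$. Hence $\Psi=0$,
contradicting Theorem \ref{t4.1} and Lemma \ref{l2.3}.
\end{proof}

\begin{cor} \label{c4.3}
Suppose the characteristic is not $2$ or $3$. The singular point of $\Theta_X$ has Milnor number
$32$ and Tjurina number $31$. In particular it is not formally isomorphic to the vertex of the cone
over $X$.
\end{cor}

\begin{proof}
The partial derivatives of $F$ form a regular sequence. So the graded algebra associated with
$M=k[[z]]/(\partial_i\theta)$ is $R=k[z]/(\partial_iF)$. It has dimension $32$, it vanishes in degree
at least $6$, and $R_5$ is spanned by $\Hess F$. By Theorem \ref{t4.1} we have $24G=\Hess F$ in $R_5$.
Moreover $\sum z_i\partial_i\theta=3\theta+2G$ up to terms of order at least $6$. Hence the class of
$\theta$ spans the socle of $M$, and $M/(\theta)$ has dimension $31$. For the cone the corresponding
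algebra is $R$ itself.
\end{proof}

\section{Proof of the main theorem}

For $c\in k^*$ let $\varepsilon_c:\Gal(k_s/k)\ra\{\pm1\}$ be the character
$\sigma\mapsto\sigma(\sqrt c)/\sqrt c$. A ppav $A$ is the {\it quadratic twist} of a ppav $J$ by
$k(\sqrt c)$ if there is an isomorphism of ppav's $\varphi:J_{k_s}\ra A_{k_s}$ with
${}^\sigma\varphi=\varepsilon_c(\sigma)\varphi$ for all $\sigma$.

\begin{thm} \label{t5.1}
Let $(A,\lambda)$ be as in Lemma \ref{l3.2} and let $F$ and $\Psi$ be the forms attached to an odd
chart $(z,\theta)$ over $k$. Then $X=\{F=0\}$ is smooth, and $8\Psi\equiv c\Hess F \pmod F$ for a
unique $c\in k^*$. The ppav $(A,\lambda)$ is the quadratic twist of $JX$ by $k(\sqrt c)$. It is the
intermediate Jacobian of a smooth cubic threefold over $k$ if and only if $c$ is a square in $k$.
\end{thm}

\begin{proof}
Identify $\Lie A$ with $V=k^5$ by means of $dz$.\\

{\bf Step 1}: {\it Let $K/k$ be a field extension and $h:A_K\ra JY$ an isomorphism of ppav's, where
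$Y=\{F_0=0\}$ is a smooth cubic threefold over $K$. Then $X$ is smooth and there is an isomorphism
of ppav's $\varphi:JX_K\ra A_K$ with}
\begin{equation} \label{e5.1}
d\varphi\circ\nu_F=s\cdot\id, \qquad s\in K^*.
\end{equation}

By Lemma \ref{l3.2} we have $h(\Theta)=\Theta_Y$. The first assertion of Theorem \ref{t4.1} then
shows that $g=\nu_{F_0}^{-1}\circ dh\in GL_5(K)$ carries $X_K$ to $Y$. So $X$ is smooth, and
$\varphi=h^{-1}\circ g_*$ satisfies \eqref{e5.1} by \eqref{e3.2}.\\

{\bf Step 2}: {\it For any such $\varphi$ we have $8\Psi\equiv s^{-2}\Hess F \pmod F$.}

Put $z'=s^{-1}\varphi^*z$ and $\theta'=s^{-3}\varphi^*\theta$. This is an odd chart of $JX_K$, and
$z'$ is adapted to $F$. Its invariant differentials are $\omega_i'=s^{-1}\varphi^*\omega_i$, and
$$
\theta'=F(z')+s^2G(z')+\cdots, \qquad \omega_i'=dz_i'+s^2\sum_ja_{ij}(z')\,dz_j'+\cdots .
$$
So the quintic attached to this chart is $s^2\Psi$, and the claim is Theorem \ref{t4.1}.\\

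{\bf Step 3}: {\it The Galois action.}

By hypothesis Step 1 applies with $K=\kb$, so the congruence holds with $c=s^{-2}$. The forms $F$,
$\Psi$ and $\Hess F$ have coefficients in $k$, and $\Hess F\not\equiv0$ modulo $F$ by Lemma
\ref{l2.3}. Hence $c$ is unique and lies in $k^*$.

Like every homomorphism of abelian varieties, $\varphi$ is defined over $k_s$. Let
$\sigma\in\Gal(k_s/k)$. Since $\nu_F$ is defined over $k$, the conjugate ${}^\sigma\varphi$ satisfies
\eqref{e5.1} with $\sigma(s)=\varepsilon_c(\sigma)s$ in place of $s$. So the automorphism
$\varepsilon_c(\sigma)\,\varphi^{-1}\circ{}^\sigma\varphi$ of the ppav $JX_{k_s}$ has differential
$\id$. By Proposition \ref{p4.2} we get ${}^\sigma\varphi=\varepsilon_c(\sigma)\varphi$, and $A$ is
the twist of $JX$ by $k(\sqrt c)$.

If $c$ is a square, then $\varphi$ is defined over $k$. Conversely, if $(A,\lambda)\simeq JY$ for a
smooth cubic threefold $Y$ over $k$, then Steps 1 and 2 apply with $K=k$, and $c=s^{-2}$ with
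$s\in k^*$.
\end{proof}

In particular the class of $c$ in $k^*/k^{*2}$ does not depend on the odd chart, since by the theorem
the extensions of $k$ in which $c$ becomes a square depend only on $(A,\lambda)$.

\section{The main theorem in terms of theta functions}

Let $k\subset\CC$ and let $(A,\lambda)$ be any ppav of dimension $5$ over $k$. Choose a $k$-basis of
invariant differentials and a symplectic basis of $H_1(A(\CC),\ZZ)$. Let $(\Omega_1,\Omega_2)$ be the
period matrix, with $\tau=\Omega_1^{-1}\Omega_2$ in the Siegel upper half space. For a theta
characteristic $m$ put
$$
\vartheta_m(z)=\theta[m](\Omega_1^{-1}z,\tau).
$$

\begin{cor} \label{c6.1}
The ppav $(A,\lambda)$ is the intermediate Jacobian of a smooth cubic threefold over $k$ if and only
if the following two conditions hold.
\begin{enumerate}
\item For some odd $m$, the divisor of $\vartheta_m$ on $A(\CC)$ has a triple point at $0$ and no
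other singular point.
\item For this $m$ we can write $\vartheta_m=\mu\,(F+G+\cdots)$, with $\mu\in\CC^*$, a cubic form $F$
over $k$ and a quintic form $G$, such that
$$
24\,G\equiv c\,\Hess F\pmod F \quad\mbox{with } c\in k^{*2}.
$$
\end{enumerate}
\end{cor}

\begin{proof}
Casalaina-Martin and Friedman \cite{cf} proved that a complex ppav of dimension $5$ whose theta
divisor has exactly one singular point, of multiplicity $3$, is the intermediate Jacobian of a smooth
cubic threefold. So by Theorem \ref{t3.1} and Lemma \ref{l3.2}, condition (1) is equivalent to the
hypothesis of Theorem \ref{t5.1}. Assume that it holds.

The $z_i$ are the integrals of the chosen differentials. They are odd formal coordinates over $k$
with all $a_{ij}=0$. The function $\vartheta_m$ differs from an odd local equation of $\Theta$ over
$k$ by an even unit of $\CC[[z]]$. Hence it can be written as $\mu(F+G+\cdots)$ with $F$ over $k$.
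For any such expression there is an odd equation over $k$ with cubic term $F$, and its quintic term
is congruent to $G$ modulo $F$. So $8\Psi\equiv24G$, and the assertion follows from Theorem
\ref{t5.1}.
\end{proof}

Finally we determine the factor $\mu$. Let $\cC$ be the space of complex cubic forms in five variables
with $\Disc F\neq0$. Recall that $\Disc$ is an irreducible polynomial of degree $80$. For $F\in\cC$
we use the basis of differentials of $JX$ given by $\nu_F$.

\begin{prop} \label{p6.2}
There is a constant $\kappa\in\CC^*$ with the following property. For every $F\in\cC$ the theta
function $\vartheta_m$ with divisor $\Theta_X$ has an expansion
$$
\vartheta_m=\mu\,\Big(F+\frac1{24}\Hess F+qF+\cdots\Big), \qquad
\mu^8=\kappa\,(\det\Omega_1)^4\,\Disc F,
$$
where $q$ is a quadratic form and the omitted terms have order at least $7$.
\end{prop}

\begin{proof}
The shape of the expansion is Theorem \ref{t4.1}. By the transformation formula for theta functions,
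$f(F)=\mu^8/(\det\Omega_1)^4$ does not depend on the symplectic basis.

We claim that $f$ is a regular function on $\cC$. This can be checked on the finite \'etale cover of
$\cC$ given by level $8$ structures. For an even characteristic $n$, the function
$\vartheta_n(0)^8/(\det\Omega_1)^4$ is regular on this cover, being a modular form of weight $4$
evaluated on an algebraic basis of differentials. Moreover $(\vartheta_m/\vartheta_n)^8$ is a rational
function on the family of the $JX$, regular where $\vartheta_n\neq0$ (see \cite{i2} for these facts).
Its leading term along the zero section is $(\mu/\vartheta_n(0))^8F^8$. So $f$ is regular where
$\vartheta_n(0)\neq0$. As the even theta constants have no common zero, the claim follows.

Since $f$ has no zero on $\cC$, we have $f=\kappa\Disc^N$ for some integer $N$. Replace $F$ by $tF$.
By \eqref{e2.2} this multiplies $\xi$ and $\nu_F$ by $t^2$. Hence it multiplies $z$ and $\Omega_1$ by
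$t^{-2}$ and $\mu$ by $t^5$. So $f$ is homogeneous of degree $40+40=80$, and $N=1$.
\end{proof}

\begin{rem}
We have not computed $\kappa$. For plane quartics the constant in Klein's formula is needed to identify
Serre's obstruction \cite{lrz}. Here the obstruction depends only on the coefficient $1/24$.
\end{rem}

\begin{rem}
This coefficient can be tested on the Segre cubic. The intermediate Jacobians degenerate there to a
torus governed by the matroid $R_{10}$ (see \cite{g}), and the natural candidate for the limit of
$\vartheta_m$ is $\sum_{i=1}^6\sinh z_i$ on the hyperplane $\sum z_i=0$. Let $e_j$ be the elementary
symmetric functions of $z_1,\dots,z_6$. Newton's formulas give $F=e_3/2$ and $G=(e_5-e_2e_3)/24$,
while $\Hess F=e_5$ in the coordinates $z_1,\dots,z_5$. So indeed $24G\equiv\Hess F$ modulo $F$. This
computation is not used in the proofs.
\end{rem}

\end{document}
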